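\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mc}{\mathcal}

\title[Rational Hilbert zeta functions]{The curves whose motivic Hilbert zeta function is rational}
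\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bejleri, Ranganathan and Vakil proved that a reduced curve has a rational motivic Hilbert zeta function. We settle the question for all curves in characteristic zero. The zeta function is rational if and only if each generic local ring is curvilinear, has length three, or is Gorenstein of length four. For every other curve, its weight specialization is not even D-finite.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, and write $\LL$ for the class of the affine line in the Grothendieck ring $K_0(\Var_k)$. A \emph{curve} will be any quasiprojective $k$-scheme $X$ of dimension one. Its \emph{motivic Hilbert zeta function} is
\[
Z^{\Hilb}_X(t):=\sum_{d\ge0}[\Hilb^d(X)]\,t^d\ \in\ K_0(\Var_k)[[t]].
\]
We call such a series \emph{rational} if it is a quotient of two polynomials with constant term $1$. For a smooth curve $U$ it equals $\zeta_U(t):=\sum[\Sym^d(U)]t^d$, which is rational by Kapranov~\cite{Kap}. Bejleri, Ranganathan and Vakil~\cite{BRV} proved rationality for every reduced curve, and proposed to extend it to generically non-reduced curves. We determine how far such an extension goes.

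Call an Artinian local ring \emph{admissible} if its maximal ideal is principal, or it has length $3$, or it is Gorenstein of length $4$. Let $w:K_0(\Var_k)\to\ZZ[y]$ be the weight polynomial,
\[
w(W)=\sum_{i,j}(-1)^i\dim\operatorname{gr}_jH^i_c(W)\,y^j,\qquad w(\LL)=y^2 .
\]
A series in $\QQ[y][[t]]$ is \emph{D-finite} if it satisfies a nonzero linear differential equation in $t$ with coefficients in $\QQ[y,t]$. Rational and algebraic series are D-finite.

\begin{mainthm}
Let $X$ be a curve over an algebraically closed field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item $Z^{\Hilb}_X(t)$ is rational over $K_0(\Var_k)$.
\item $w(Z^{\Hilb}_X(t))$ is D-finite.
\item $\mc O_{X,\eta}$ is admissible for the generic point $\eta$ of every one-dimensional component of $X$.
\end{enumerate}
\end{mainthm}

The class $\LL$ is not inverted, and $X$ may have arbitrary singularities and embedded points. Thus rationality holds for generically planar curves, and for exactly two further generic structures. Their models are the lines $V(x_1^2,x_1x_2,x_2^2)$ and $V(x_1^2,x_2^2)$ in $\mathbb A^3$. It fails for the quadruple line $V(x_1^2,x_1x_2,x_2^3)$ and for the complete intersection $V(x_1^2,x_2^3)$.

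The earlier results on Hilbert zeta functions of non-reduced curves that we know of concern planar curves. Bejleri~\cite{Bej} gave a product formula for a planar thickening of a smooth curve, and Rossmann~\cite{Ros} proved an arithmetic counterpart. The germ $x_1^ux_2^v=0$ was treated by Luan~\cite{Luan} for several families of exponents, and by Huang, Jiang and Oblomkov~\cite{HJO} for all exponents. On reduced curves, Huang and Jiang~\cite{HJ} extended~\cite{BRV} to Quot schemes. In a related local problem, du Sautoy and Loeser~\cite{dSL} proved rationality, after inverting $\LL$, for series enumerating ideals of Lie algebras over $k[[z]]$.

The proof views $Z_X^{\Hilb}$ as an Euler product. Using Pas's quantifier elimination, we show that each factor is rational, and that the general factor enumerates the ideals of $A[[z]]$ for an Artinian algebra $A$. For admissible $A$ we compute this factor. For other $A$ one cannot expect a formula, and we prove a congruence instead (Theorem~\ref{thm:cong}). It shows that over $\mathbb F_q$ the factor is $(1+qt^2)/(1-t)$ to leading order, and that the next term is not divisible by $1+qt^2$. This one term produces infinitely many singularities in the Euler product. The mechanism resembles the natural boundaries of Estermann~\cite{Est} and of du Sautoy and Woodward~\cite{dSW}. The final step is the test for D-finiteness from~\cite{GE,BMR}.

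The congruence holds in all characteristics, and gives the same list for product curves.

\begin{theorem}\label{thm:product}
Let $k$ have any characteristic, and let $X=C\times\Spec A$, where $C$ is a smooth curve and $A$ is a finite local $k$-algebra. Then $w(Z_X^{\Hilb})$ is rational if $A$ is admissible, and is not D-finite otherwise.
\end{theorem}

\subsection*{Future prospects}
We do not prove the Main Theorem for arbitrary curves in positive characteristic. The principal missing ingredient is Theorem~\ref{thm:local}, whose proof needs characteristic zero. It would also be interesting to have a similar classification for the Quot zeta function of a given coherent sheaf.

\section{Hilbert schemes of points on a thickened curve}

We identify varieties with their $k$-points, and call a map \emph{constructible} if its graph is. In characteristic zero, a constructible bijection over a variety $S$ gives an equality in $K_0(\Var_S)$.

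\subsection{Reduction to the general point}\label{sec:reduction}
Let $k$ have characteristic zero. Choose an open set $U\subset X_{\rm red}$ with finite complement which is a disjoint union of smooth affine curves, and let $X_U\subset X$ be the corresponding open subscheme. Write $Z^{\Hilb}_{p\subset X}$ for the series of subschemes supported at $p$. Decomposing subschemes by support, as in~\cite[Lemma 2.1]{BRV}, gives
\begin{equation}\label{eq:scissor}
Z^{\Hilb}_X=Z^{\Hilb}_{X_U}\prod_{p\notin U}Z^{\Hilb}_{p\subset X},
\end{equation}
and $Z^{\Hilb}_{X_U}$ is the product of the series of the components of $X_U$.

Since $U$ is smooth and affine, the inclusion $U\subset X_U$ has a retraction. So $X_U=\Spec\mc A$ for a finite $\mc O(U)$-algebra $\mc A=\mc O(U)\oplus\mc N$ with $\mc N$ nilpotent. We shrink $U$ so that it has an \'etale map to $\mathbb A^1$ and every $\mc N^i/\mc N^{i+1}$ is free on each component. The generic fibres of $\mc A$ are the rings $\mc O_{X,\eta}$. Let $A_p$ be its fibre at $p\in U$.

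There are two projective families $\mc P^d\to U$ and $\mc Q^d\to U$. Their fibres at $p$ parametrize the ideals of colength $d$ in $\widehat{\mc O}_{X,p}$ and in $A_p[[z]]$, respectively. These two rings need not be isomorphic, as $A_p$ can vary in moduli. The following is proved in Section~\ref{sec:uniform}.

\begin{theorem}\label{thm:local}
Let $k$ have characteristic zero.
\begin{enumerate}
\item The series $Z^{\Hilb}_{p\subset X}$ is rational for every closed point $p\in X$.
\item After shrinking $U$ once, there is for every $d$ a constructible bijection $\mc P^d\to\mc Q^d$ over $U$.
\end{enumerate}
\end{theorem}

\subsection{Curvilinear directions}
In the rest of this section $\kappa$ is any field, and $(A,\nn)$ is a finite local $\kappa$-algebra with residue field $\kappa$. Put $r=\dim\nn/\nn^2$. Let $Y\subset\PP^{r-1}$ be the common zero locus of the quadrics in
\[
\ker\big(\Sym^2(\nn/\nn^2)\to\nn^2/\nn^3\big).
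\]
A nonzero linear form $\ell$ on $\nn/\nn^2$ gives a point of $Y$ exactly when there is a linear form $\ell^{(2)}$ on $\nn^2$ with $\ell^{(2)}(xx')=\ell(x)\ell(x')$.

The admissible algebras with $r\ge2$ have $r=2$. Either $\nn^2=0$, or $\nn^2=\kappa s$ and $xx'=\beta(x,x')s$ for a nondegenerate symmetric form $\beta$ on $\nn/\nn^2$.

\begin{lemma}\label{lem:Y}
If $A$ is not admissible, then either $r\ge3$, or $r=2$ and $Y$ is a nonempty scheme.
\end{lemma}

\begin{proof}
Suppose $r=2$ and $Y=\emptyset$. Then at least two quadrics define $Y$, so $\dim\nn^2/\nn^3\le1$. If $\nn^2=0$, then $A$ has length $3$. Otherwise $xx'\equiv\beta(x,x')s \pmod{\nn^3}$ for some $s$ and some $\beta\neq0$. The form $\beta$ is nondegenerate, since a form of rank one gives a point of $Y$. Given $x''\in\nn$, choose $x,x'$ with $\beta(x',x'')=0$ and $\beta(x,x')=1$. Then $sx''\equiv xx'x''\equiv0\pmod{\nn^4}$. Hence $\nn^3=0$, and $A$ is Gorenstein of length $4$.
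\end{proof}

\subsection{A stratification by the nilpotent part}\label{sec:strat}
Put
\[
O=\kappa[[z]],\qquad R=A[[z]]=O\oplus N,\qquad N=\nn[[z]],\qquad V=N/N^2\cong O^r,
\]
and fix an $O$-linear splitting $N=V\oplus N^2$. For an $O$-module $M$ of finite length, let $e(M)$ be the least $e$ with $z^eM=0$.

Let $J\subset N$ be an ideal of $R$ such that $M=N/J$ has finite length. Then $M$ is a nilpotent $O$-algebra without unit. Set
\begin{align*}
m(J)&=\dim M,\qquad h(J)=\dim\{u\in M: uM=0\},\\
a(J)&=\min\{a\ge0:\ z^a\text{ acts on $M$ as multiplication by some }u\in M\}.
\end{align*}

\begin{lemma}\label{lem:strat}
The ideals $I\subset R$ with $I\cap N=J$ and $I+N=z^aO+N$ have colength $m(J)+a$. They form an affine space of dimension $h(J)$ if $a\ge a(J)$, and there are none otherwise. Moreover,
\begin{equation}\label{eq:abounds}
e(M/M^2)\le a(J)\le\min\{e(M),\ \dim M/M^2\}.
\end{equation}
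\end{lemma}

\begin{proof}
The $O$-submodules with this intersection and sum are $J+O(z^a-u)$, for a unique $u\in M$. Such a submodule is an ideal exactly when $z^a-u$ kills $M$. This proves the first assertions, and all of \eqref{eq:abounds} except the bound by $\dim M/M^2$.

For that bound, write $M/M^2=\bigoplus(O/z^{d_i})x_i$ with $x_i\in M$. The $x_i$ generate $M$ over $R$, so $z^{d_i}x_i=\sum_j u_{ij}x_j$ with $u_{ij}\in M$. The determinant of $(z^{d_i}\delta_{ij}-u_{ij})$ kills $M$, and has the form $z^{\sum d_i}-u$.
\end{proof}

\section{The admissible thickenings}

\begin{proposition}\label{prop:formulas}
If $A$ is admissible, then the punctual Hilbert schemes of $A[[z]]$ are piecewise isomorphic to disjoint unions of affine spaces. Their generating series $\Phi_A(t)$ is
\begin{align}
&\prod_{j=1}^n\frac1{1-\LL^{j-1}t^j}&&\text{if }A=\kappa[x]/(x^n),\label{eq:curv}\\
&\frac{1+\LL t^2}{(1-t)(1-\LL^2t^2)(1-\LL^2t^3)}&&\text{if $r=2$ and $\dim A=3$},\label{eq:three}\\
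&\frac{1+\LL t^2}{(1-t)(1-\LL^2t^2)(1-\LL^2t^3)(1-\LL^3t^4)}&&\text{if $r=2$ and $\dim A=4$}.\label{eq:four}
\end{align}
\end{proposition}

\begin{proof}
Formula \eqref{eq:curv} is due to Bejleri~\cite{Bej}; we recall the recursive proof found in~\cite{HJO}. For an ideal $I$, let $I_j=(I:x^j)$ and $\lambda_j=\dim R/(I_j+xR)$. Then $I=xI_1+O(z^{\lambda_0}+xg)$ for a unique $g\in R/I_1$, subject only to $z^{\lambda_0}+xg\in I_1$. This equation is solvable exactly when $\lambda_0\ge\lambda_1$, and then has an affine space of solutions of dimension $\lambda_1$. By induction, each sequence $\lambda_0\ge\dots\ge\lambda_{n-1}\ge0$ contributes $\LL^{|\lambda|-\lambda_0}t^{|\lambda|}$. These terms sum to \eqref{eq:curv}.

In the second case $N=V$ has zero multiplication. So $J$ is any sublattice of $V$, with $h(J)=m(J)$ and $a(J)=e(V/J)$. Write $J=z^iJ_0$ with $V/J_0$ cyclic of length $j$, so that $m(J)=2i+j$ and $a(J)=i+j$. For $j\ge1$ the lattices $J_0$ form $\PP^1(O/z^j)=\mathbb A^j\sqcup\mathbb A^{j-1}$. Lemma~\ref{lem:strat} gives
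\[
\Phi_A=\frac1{1-t}\sum_{i\ge0}(\LL^2t^3)^i\Big(1+\sum_{j\ge1}(\LL+1)\LL^{2j-1}t^{2j}\Big),
\]
which is \eqref{eq:three}.

In the third case $N=V\oplus Os$. Let $J\subset N$ be a sublattice with $J\cap Os=z^cOs$. Since $\beta$ is unimodular, $J$ is an ideal exactly when its image in $V$ is $z^cJ_1$ for some $J_1\subset V$. Given $c$ and $J_1$, it is the graph of an arbitrary linear map $z^cJ_1\to O/z^c$, and these maps form an $\mathbb A^{2c}$. Unimodularity also gives
\[
m(J)=3c+\dim V/J_1,\qquad h(J)=c+\dim V/J_1,\qquad a(J)=c+e(V/J_1).
\]
For the last equality, note that once $z^aV\subset z^cJ_1$, the action of $z^a$ on $M$ is given by a linear map $V\to O/z^c$, and every such map is $\beta(u,\cdot)$ for some $u$. So each $c$ contributes $(\LL^3t^4)^c$ times \eqref{eq:three}.
\end{proof}

\begin{proposition}\label{prop:good}
Let $k$ have characteristic zero, and let $U$ be irreducible with $A=\mc O_{X,\eta}$ admissible. After shrinking $U$, the series $Z^{\Hilb}_{X_U}$ is rational. In the three cases above it equals
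\[
\prod_{j=1}^n\zeta_U(\LL^{j-1}t^j),\qquad
\Psi:=\frac{\zeta_U(t)\zeta_U(\LL t^2)\zeta_U(\LL^2t^2)\zeta_U(\LL^2t^3)}{\zeta_U(\LL^2t^4)},\qquad
\Psi\cdot\zeta_U(\LL^3t^4).
\]
\end{proposition}

\begin{proof}
Shrink $U$ so that $\mc N$ is principal in the first case, and $\beta$ is everywhere nondegenerate in the third. Apart from a point of $\PP^1$, each choice in the preceding proof is a solution of linear equations of constant rank. These depend algebraically on $p\in U$ and on the earlier choices. So $\mc Q^d$ is in constructible bijection over $U$ with $U\times H^d$, where $\sum[H^d]t^d=\Phi_A$. By Theorem~\ref{thm:local}, so is $\mc P^d$.

A finite subscheme of $X_U$ is therefore a finite subset of $U$ labelled by points of $\bigsqcup_{d>0}H^d$. By the definition of the power structure of~\cite{GLM}, this says that $Z^{\Hilb}_{X_U}=\Phi_A^{[U]}$. The operation $\Phi\mapsto\Phi^{[U]}$ is multiplicative, and it sends $(1-\LL^it^j)^{-1}$ to $\zeta_U(\LL^it^j)$; see~\cite{GLM} and \cite[Lemma 4.4]{Got}. Since $1+\LL t^2=(1-\LL^2t^4)/(1-\LL t^2)$, the formulas follow. They are rational by Kapranov's theorem.
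\end{proof}

\section{Divisibility bounds}

In this section $\kappa=\mathbb F_q$, and the notation is that of Section~\ref{sec:strat}. Put
\[
F(t)=\sum_dF_dt^d:=(1-t)\sum_{I\subset R}t^{\dim R/I},
\]
where $I$ runs over the ideals of finite colength. A series $\sum G_dt^d$ has \emph{level at least $i$} if $q^{\lceil(d+i)/2\rceil}$ divides $G_d$ for all $d$. Levels add under multiplication. For example, $qt^2$ has level $0$, while $q^2t^3$ and $q^3t^5$ have level $1$.

\begin{theorem}\label{thm:cong}
Suppose $r\ge2$. Put $\varepsilon=\#Y(\kappa)$ if $r=2$, and $\varepsilon=1$ if $r\ge3$.
\begin{enumerate}
\item Modulo series of level at least $2$,
\[
F\equiv(1+qt^2)(1+q^2t^3)-\varepsilon\,q^3t^5 .
\]
\item For every $i\ge1$, the tail $\sum_{d\ge16i}F_dt^d$ has level at least $i$.
\end{enumerate}
\end{theorem}

Let $c_{m,a}$ be the number of ideals $I$ of colength $m+a$ with $I+N=z^aO+N$. The next lemma is the source of the divisibility. As in the count of commuting matrices by Feit and Fine~\cite{FF}, a sum over endomorphisms cancels the order of an automorphism group.

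\begin{lemma}\label{lem:div}
The number $c_{m,a}$ is divisible by $q^m$.
\end{lemma}

\begin{proof}
Each such $I$ gives an $A$-module $E=R/I$ with an identification $E/\nn E=O/z^a$, and $\dim\nn E=m$. Call two ideals equivalent if their quotients are isomorphic as $A$-modules, compatibly with these identifications. We show that each class has $q^m$ elements.

Fix $I$, and let $T=\Hom_A(E,\nn E)$, a nilpotent ideal of $\End_A(E)$. Consider pairs
\[
(\tau,g)\in(z+T)\times(1+\nn E).
\]
Since $\tau^aE\subset\nn E$, the endomorphism $\tau$ is nilpotent. Letting $z$ act by $\tau$ makes $E$ an $R$-module, which $g$ generates by Nakayama's lemma. The annihilator of $g$ is equivalent to $I$, and every ideal equivalent to $I$ arises in this way.

Two pairs give the same ideal exactly when an $A$-automorphism of $E$ carries one to the other. Such an automorphism induces on $O/z^a$ a map that commutes with $z$ and fixes $1$, so it lies in $1+T$. The group $1+T$ acts freely on the pairs, because $g$ is a generator. Hence the class has $|T|q^m/|1+T|=q^m$ elements.
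\end{proof}

Set $F_{m,a}=c_{m,a}-c_{m,a-1}$, with $c_{m,-1}=0$. Lemmas~\ref{lem:strat} and~\ref{lem:div} give
\begin{equation}\label{eq:F}
F=\sum_{0\le a\le m}F_{m,a}t^{m+a},\qquad
F_{m,a}=\sum_{m(J)=m,\ a(J)=a}q^{h(J)}\equiv0\pmod{q^m}.
\end{equation}
In particular, $F_{m,a}t^{m+a}$ has level at least $m-a$.

\begin{proof}[Proof of Theorem~\ref{thm:cong}(1)]
By \eqref{eq:F}, it is enough to compute $F_{m,m}$ and $F_{m,m-1}$ modulo $q^{m+1}$. We go through the $J$ with $a(J)\ge m-1$, where $m=m(J)$. Write $[j]=(q^j-1)/(q-1)$.

\emph{The case $M^2=0$.} Here $M$ is a quotient of $V$, with $h(J)=m$ and $a(J)=e(M)$. So $M$ is cyclic or is isomorphic to $O/z^{m-1}\oplus\kappa$. Dividing the number of surjections $V\to M$ by the number of automorphisms of $M$ gives the following numbers of quotients:
\[
\begin{array}{ll}
{[r]}\,q^{(r-1)(m-1)}&\text{for }O/z^m,\ m\ge1,\\
{[r]}[r-1]/[2]&\text{for }\kappa^2,\\
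{[r]}[r-1]\,q^{(r-1)(m-2)-1}&\text{for }O/z^{m-1}\oplus\kappa,\ m\ge3.
\end{array}
\]
Each quotient has weight $q^m$, so these numbers matter only modulo $q$. Together with $M=0$, they contribute $1+qt^2+q^2t^3$, and an additional $q^3t^5$ if $r=2$.

\emph{The case $M^2\ne0$.} By \eqref{eq:abounds}, we have $a(J)=m-1$ and $M^2=\kappa s$ is one-dimensional. Write $M'=M/M^2=V/J'$. The product on $M$ is $\beta(x,x')s$ for a nonzero symmetric form $\beta$ on $M'/zM'$. Since $m-1\le e(M)\le e(M')+1$, either $M'$ is cyclic, or $m\ge3$ and $M'\cong O/z^{m-2}\oplus\kappa$.

In both cases $\beta$ has rank one. This is clear in the first. In the second, multiplication by $z^{m-2}$ on $M$ factors through a linear map $M'/zM'\to\kappa s$. If $\beta$ were nondegenerate, this would be multiplication by an element of $M$, contradicting $a(J)=m-1$.

It follows that $J$ is described uniquely by three choices:
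\begin{itemize}
\item a point $[\ell]\in Y(\kappa)$, with $J\cap N^2=\ker(\ell^{(2)}:N^2\to\kappa)$;
\item a sublattice $J'\subset\ker(\ell:V\to\kappa)$, with $V/J'$ of one of the two types above;
\item a map $\phi\in\Hom_O(J',\kappa)\cong\kappa^r$, whose graph is $J/(J\cap N^2)$.
\end{itemize}
Conversely, any such choices give an ideal $J$ with $m(J)=m$ and $h(J)=m-1$. We must select those with $a(J)=m-1$.

If $M'$ is cyclic, then \eqref{eq:abounds} shows that all $q^r$ maps $\phi$ qualify. The contribution is divisible by $q^{r+m-1}$, hence by $q^{m+1}$.

If $M'$ is not cyclic, then $\phi$ qualifies exactly when the form $x\mapsto\phi(z^{m-2}x)$ on the plane $M'/zM'$ is not a multiple of $\ell$. This form depends linearly on $\phi$, so the number of such $\phi$ is $0$ or $q^r-q^{r-1}$. For $r\ge3$ the contribution is again divisible by $q^{m+1}$.

Finally let $r=2$, so that $J'=zJ''$ with $V/J''$ cyclic of length $m-3$. Suppose $m\ge4$, and write $J''=\langle z^{m-3}x_1,x_2\rangle$. Then $\phi(z^{m-2}x_1)$ is arbitrary and $\phi(z^{m-2}x_2)=0$. So some $\phi$ qualifies exactly when $\ell(J'')\ne0$, which leaves $q^{m-3}$ choices of $J''$. The contribution
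\[
\#Y(\kappa)\,q^{m-3}(q^2-q)\,q^{m-1}
\]
is divisible by $q^{m+1}$. If $m=3$, then $J'=zV$ and the form $x\mapsto\phi(zx)$ is arbitrary. The contribution to $F_{3,2}$ is
\[
\#Y(\kappa)\,(q^2-q)\,q^2\equiv-\#Y(\kappa)\,q^3\pmod{q^4}.
\]
Adding the two cases proves the congruence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}(2)]
Let $m+a\ge16i$ with $a\le m$, so that $m\ge8i$. By \eqref{eq:F} we may assume $m-a\le i$. Take $J$ with $m(J)=m$ and $a(J)=a$. By \eqref{eq:abounds}, $\dim M^2\le i$ and $e(M)\ge m-i$. Hence
\[
z^iN^2\subset J,\qquad h(J)\ge\dim z^iM\ge m-2i,\qquad e:=e(M/M^2)\ge m-2i .
\]

Let the group $\Gamma=1+z^i\End_O(V)$ act on $N/z^iN^2=V\oplus N^2/z^iN^2$, trivially on the second summand. It acts by $O$-algebra automorphisms, so it permutes these ideals $J$ and preserves $h(J)$. It is a pro-$p$ group, where $p$ is the characteristic, so each orbit has $p$-power size.

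Choose a basis of $V$ in which the image of $J$ is $J'=\langle z^ex_1,z^{e'}x_2,\dots\rangle$. Then $e'\le m-e\le2i$. The substitution $x_2\mapsto x_2+cx_1$, with $c\in z^iO$, fixes $J'$ only if $c\in z^{e-e'}O$. So the orbit of $J$ has at least $q^{e-e'-i}\ge q^{m-5i}$ elements. It follows that $q^{2m-7i}$ divides $F_{m,a}$. This suffices, since $2m-7i\ge m+i\ge(m+a+i)/2$.
\end{proof}

\section{Uniform rationality of the local factors}\label{sec:uniform}

We now prove Theorem~\ref{thm:local}. Here $k$ has characteristic zero, $O=k[[z]]$ and $K=k((z))$. We describe lattices by triangular bases, as in~\cite{GSS,dSL}. Integrating over all bases would force us to divide by $\LL$, so we select one basis for each lattice.

\subsection{Definable sets}
For $x\in K^\times$, let $\ord x$ be its order and $\ac x$ its leading coefficient, and put $\ac0=0$. A set is \emph{definable} if it is given by a first-order formula without parameters in the fields $K$ and $k$, the ordered group $\ZZ$, and the maps $\ord$ and $\ac$. In particular, the element $z$ may not be used.

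Pas~\cite[Theorem 4.1]{Pas} proved that quantifiers over $K$ can be eliminated. Consequently, for each definable $W\subset K^{n_1}\times k^{n_2}\times\ZZ^{n_3}$, there is a finite tuple $f$ of integer polynomials such that $W$ is a finite disjoint union of sets
\begin{equation}\label{eq:QE}
\{(b,\xi,\gamma):\ (\ac f(b),\xi)\in\Xi,\ \ (\ord f(b),\gamma)\in\Gamma\}.
\end{equation}
Here $\Xi$ is constructible, $\Gamma$ is a Presburger set, and $\ord0$ is read as $0$.

We also use that a Presburger subset of $\NN^n$ is a finite disjoint union of sets
\begin{equation}\label{eq:linear}
\gamma_0+\NN\gamma_1+\dots+\NN\gamma_l
\end{equation}
with $\gamma_i\in\NN^n$ and $\gamma_1,\dots,\gamma_l$ linearly independent~\cite{GS,Ito}.

A \emph{ball of radius $\mu$} is a coset of $z^\mu O$ in $O$. The next lemma is a truncated form of the usual cell decomposition; compare~\cite{Pas,Fle}.

\begin{lemma}\label{lem:balls}
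Let $W$ be a definable set of triples $(b,x,\theta)$, where $b\in K^{n_1}$, $x\in O$, and $\theta$ is a tuple from $k$ and $\NN$. There are an integer $D$ and, for each $b$ and $\nu\in\NN$, a partition of $O$ into balls of radius at most $\nu$, with distinct labels in $(k\times\{0,\dots,\nu\})^D$. Each ball $B$ is of one of two kinds.
\begin{itemize}
\item \emph{Plain:} for every $\theta$, the truth of $(b,x,\theta)\in W$ is independent of $x\in B$.
\item \emph{Marked:} $B$ has radius $\nu$ and carries a marked point.
\end{itemize}
The partition, labels, kinds and marked points are definable, uniformly in $(b,\nu)$.
\end{lemma}

\begin{proof}
Let $f_i(b,x)$ be the polynomials in \eqref{eq:QE}. Let $C$ be the set of roots in $O$ of those derivatives $\partial_x^jf_i(b,x)$, $j\ge0$, that are not identically zero. Its size is bounded by some $D$ independent of $b$.

Suppose a ball $c+z^\mu O$ misses $C$ and $f_i(b,\cdot)\neq0$. Scale $f_i(b,c+z^\mu x)$ to a polynomial $g\in O[x]$ with nonzero reduction. If the reduction had degree $j\ge1$, Hensel's lemma would give a root of $g^{(j-1)}$ in $O$. So the reduction is constant. Thus $\ord f_i$ and $\ac f_i$ are constant on the ball, and we declare it plain.

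Start with $B=O$. If $B$ misses $C$, stop. Otherwise let $c\in B$ be the arithmetic mean of $B\cap C$. If $B$ has radius $\nu$, mark $c$ and stop. If it has radius $\mu<\nu$, cut it into the ball $c+z^\nu O$, labelled $(0,\nu)$, and the balls
\[
\{x:\ \ac(x-c)=\xi,\ \ord(x-c)=\gamma\},\qquad \xi\in k^\times,\quad\mu\le\gamma<\nu,
\]
labelled $(\xi,\gamma)$. Repeat on each piece.

A ball containing $B\cap C$ also contains $c$. So each piece has radius $\nu$ or contains fewer points of $C$ than $B$ does, and at most $D$ successive cuts occur. Label each final ball by its sequence of labels, padded with $(0,0)$. Every step is definable.
\end{proof}

The lemma selects a \emph{representative} in each coset of $z^\nu O$. It is the marked point if the coset is a marked ball, and the unique polynomial of degree less than $\nu$ otherwise. The representatives in a ball of the partition of radius $\mu$ are parametrized by $k^{\nu-\mu}$, through the coefficients of $z^\mu,\dots,z^{\nu-1}$.

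\subsection{Families of lattices}
Let $b=(b_0,\dots,b_s)$ be a tuple of $n\times n$ matrices over $\mc O(S)[[z]]$, where $S$ is an affine variety. Write $b(p)$ for its value at $p\in S$. Let $H^d(b)\to S$ be the projective family of sublattices $\Lambda\subset O^n$ of colength $d$ that contain the image of $b_0(p)$ and are stable under $b_1(p),\dots,b_s(p)$.

\begin{proposition}\label{prop:uniform}
There is a finite tuple $f$ of integer polynomials, depending only on $n$ and $s$, with the following property. Suppose that $\ord f(b(p))$ is independent of $p$. Then $\sum_d[H^d(b)]t^d$ is rational over $K_0(\Var_S)$. Up to constructible bijection over $S$, each $H^d(b)$ depends only on $\ord f(b(p))$ and on the map $p\mapsto\ac f(b(p))$.
\end{proposition}

\begin{proof}
Let $W$ be the definable set of $(b,x,\lambda)$ such that $\lambda\in\NN^n$, the matrix $x$ over $O$ is upper triangular with $\ord x_{ii}=\lambda_i$ and $\ac x_{ii}=1$, and the column span of $x$ satisfies the conditions imposed on $\Lambda$. This span has colength $|\lambda|$.

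List the entries on and above the diagonal as $x_1,\dots,x_L$, column by column, moving up each column from the diagonal. Put $\nu_l=\lambda_i+1$ if $x_l=x_{ii}$, and $\nu_l=\lambda_i$ if $x_l=x_{ij}$ with $i<j$. Suppose that for each $l$ we are given representatives modulo $z^{\nu_l}$, which may depend on $b$, $\lambda$ and $x_1,\dots,x_{l-1}$. Then each $\Lambda$ is the span of exactly one $x$ in $W$ whose entries are representatives. This is Hermite reduction: rescale a column to fix its diagonal entry, then fix the entries above it in turn by subtracting multiples of earlier columns.

We choose the representatives by descending induction, starting from $W_L=W$. Suppose $W_l$ is a definable set of tuples $(b,x_1,\dots,x_l,\theta)$, where $\theta$ includes $\lambda$. Apply Lemma~\ref{lem:balls} to the variable $x_l$, with $\nu=\nu_l$. The resulting representatives depend only on $b$, $\lambda$ and $x_1,\dots,x_{l-1}$. Let $W_{l-1}$ consist of the tuples $(b,x_1,\dots,x_{l-1},\theta,\rho_l,\delta_l)$ such that
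\begin{itemize}
\item $\rho_l$ labels a ball of the partition, of radius $\nu_l-\delta_l$;
\item $(b,x_1,\dots,x_l,\theta)\in W_l$ for the marked point $x_l$ of this ball if it is marked, and for all its points $x_l$ if it is plain.
\end{itemize}
This set is again definable.

We end with a definable set $W_0$ of tuples $(b,\xi,\gamma)$. Here $\xi$ collects the coordinates in $k$, and $\gamma$ collects those in $\NN$, including $\lambda$ and the $\delta_l$. All coordinates of $\gamma$ are at most $|\lambda|+1$. By construction there is a bijection
\begin{equation}\label{eq:bij}
H^d(b)\longrightarrow\{(p,\xi,\gamma,c):\ (b(p),\xi,\gamma)\in W_0,\ |\lambda|=d,\ c\in k^{\delta_1+\dots+\delta_L}\}.
\end{equation}

We check that \eqref{eq:bij} is constructible. Fix $\gamma$, and describe $\Lambda$ by the coefficients of its usual Hermite normal form. Adjoin to the graph, as further coordinates, the coefficients of $x_l\bmod z^{\nu_l}$. The result is a subset of $S'=S\times k^{n'}$, for some $n'$, which projects onto the graph. It is given by a formula whose free $K$-variables are evaluated at $z$, at the entries of $b(p)$, and at the coordinates of $k^{n'}$, viewed in $k\subset K$. By \eqref{eq:QE}, it suffices to show that for $g\in\mc O(S')[[z]]$, the function $\ord g$ takes finitely many values on $S'$, with constructible fibres, and that $\ac g$ is constructible. This holds because the ideal generated by the coefficients of $g$ is finitely generated.

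Now apply \eqref{eq:QE} to $W_0$. This supplies $f$, and shows that the target of \eqref{eq:bij} depends only on the stated data. It also writes the series as a finite sum of terms
\[
[\Xi']\sum_{\gamma\in\Gamma'}\LL^{\delta_1+\dots+\delta_L}\,t^{|\lambda|},
\]
where $\Xi'$ is a nonempty constructible set over $S$ and $\Gamma'$ is a Presburger set. Decompose $\Gamma'$ as in \eqref{eq:linear}. Since $|\lambda|+1$ bounds all coordinates on $\Gamma'$, the function $|\lambda|$ is positive on each generator $\gamma_1,\dots,\gamma_l$. The sum is therefore rational, with denominator a product of factors $1-\LL^it^j$, where $i\ge0$ and $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(1) The ring $\widehat{\mc O}_{X,p}$ is a finite $O$-algebra. Present it as the cokernel of a square matrix $b_0$, and lift multiplication by a set of generators to matrices $b_1,\dots,b_s$. Apply Proposition~\ref{prop:uniform} with $S$ a point.

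(2) We may assume that $U$ is irreducible. Let $b_0=0$, and let $b_1,\dots,b_n$ be the matrices over $\mc O(U)$ of multiplication by a basis of $\mc A$. Then $\mc Q^d=H^d(b)$. Taylor expansion in the \'etale coordinate is a ring homomorphism $\tau:\mc O(U)\to\mc O(U)[[z]]$, and $\mc P^d=H^d(\tau b)$.

Shrink $U$ so that each $f_i(b)\in\mc O(U)$ is zero or a unit. As $f_i$ has integer coefficients, $f_i(\tau b)=\tau f_i(b)$. This has the same order and leading coefficient as $f_i(b)$ at every point of $U$. Proposition~\ref{prop:uniform} gives the bijections.
\end{proof}

\section{Poles of the Euler product}

In this section $k$ has arbitrary characteristic until Section~\ref{sec:conclusion}.

\subsection{Counting functions}
A class $f\in K_0(\Var_S)$ spreads out over a finitely generated subring of $k$. It then defines an integer $f(\kappa,p)$ for each finite field $\kappa$ and each $\kappa$-point $p$ of the model of $S$. Identify two classes if these functions agree after enlarging the subring, and call the quotient ring $\mc C(S)$. The class $\LL$ becomes the function $q=|\kappa|$.

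Summation over points gives a map $\pi_!:\mc C(S)\to\mc C(\Spec k)$. Let $\kappa_l$ be the extension of $\kappa$ of degree $l$, and put $(\psi_lf)(\kappa,p)=f(\kappa_l,p)$. Newton's identities express $\psi_l$ through fibrewise symmetric powers, so $\psi_l$ is a ring endomorphism of $\mc C(S)$. We extend it to series by $\psi_l(t)=t^l$.

Let $f\in K_0(\Var_k)$, and let $(\kappa,p)$ be a closed point of a sufficiently small model of $\Spec k$. By the trace formula and Deligne's theory of weights~\cite{Del},
\[
f(\kappa_l,p)=\sum_\alpha c_\alpha\alpha^l\quad(l\ge1),\qquad w(f)=\sum_\alpha c_\alpha y^{\operatorname{wt}\alpha},
\]
for distinct Weil numbers $\alpha$ and nonzero integers $c_\alpha$. So $w$ factors through $\mc C(\Spec k)$, and $w(\psi_lf)(y)=w(f)(y^l)$. If $q^m$ divides the counting function of $f$, then each $\alpha/q^m$ is an algebraic integer, by Fatou's lemma on rational series with integer coefficients. In that case $y^{2m}$ divides $w(f)$.

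Let $U$ be a smooth curve. For $G\in1+t\,\mc C(U)[[t]]$, define the \emph{Euler product} $\Pi(G)$ by
\begin{equation}\label{eq:euler}
\log\Pi(G)=\sum_{j,l\ge1}\frac{\mu(l)}{jl}\,\psi_j\pi_!\psi_l\log G,
\end{equation}
where $\mu$ is the M\"obius function. By M\"obius inversion, its value over a finite field is the product of the series $G(\kappa(p),p)(t^{\deg p})$ over the closed points $p$ of the curve. The operation $\Pi$ is multiplicative, and sends $(1-\LL^it^j)^{-1}$ to $\zeta_U(\LL^it^j)$.

Put $\mc Z=\sum_d[\mc Q^d]t^d\in\mc C(U)[[t]]$. We consider two situations:
\begin{itemize}
\item $k$ has characteristic zero and $U$ is as in Theorem~\ref{thm:local}(2);
\item $U$ is any smooth curve and $X_U=U\times\Spec A$.
\end{itemize}
In both, $\mc P^d$ and $\mc Q^d$ have the same counting function. Decomposing subschemes by support therefore gives
\begin{equation}\label{eq:ZPi}
Z^{\Hilb}_{X_U}=\Pi(\mc Z)\quad\text{in }\mc C(\Spec k)[[t]].
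\end{equation}

\subsection{The inadmissible thickenings}
Suppose that $U$ is nonempty and no generic local ring of $X_U$ is admissible. By Lemma~\ref{lem:Y}, after shrinking $U$, one of the following holds on each component:
\begin{enumerate}
\item[(i)] $r\ge3$;
\item[(ii)] $r=2$, and the schemes $Y$ of the algebras $A_p$ form a $\PP^1$-bundle;
\item[(iii)] $r=2$, and the reduced family of these schemes is finite \'etale of degree $1$ or $2$.
\end{enumerate}
No shrinking is needed for a product. Let $\tilde U\to U$ be the identity in cases (i) and (ii), and the \'etale cover in case (iii). The number $\varepsilon$ of Theorem~\ref{thm:cong} is congruent modulo $q$ to the counting function of $[\tilde U]\in\mc C(U)$. Also $\psi_n[\tilde U]=[\tilde U]$ for odd $n$.

\begin{theorem}\label{thm:bad}
Under these assumptions, $w(Z^{\Hilb}_{X_U})$ is not D-finite.
\end{theorem}

\begin{proof}
Put $G=(1-t)\mc Z/(1+\LL t^2)$. By \eqref{eq:ZPi},
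\[
Z^{\Hilb}_{X_U}=\frac{\zeta_U(t)\,\zeta_U(\LL t^2)}{\zeta_U(\LL^2t^4)}\ \Pi(G).
\]
Multiplication by a nonzero rational function preserves D-finiteness, so it suffices to treat $w\Pi(G)$.

\emph{Expansion in $y$.} Define levels in $\mc C(U)[[t]]$ by divisibility of counting functions. With rational coefficients, allow each coefficient to be a rational multiple of such a function. By Theorem~\ref{thm:cong}(1), $G-1$ has level at least $1$, and
\begin{equation}\label{eq:logG}
\log G\equiv\LL^2t^3-[\tilde U]\,\frac{\LL^3t^5}{1+\LL t^2}\qquad\text{modulo level }2.
\end{equation}
By Theorem~\ref{thm:cong}(2), for every $i$ the series $\log G$ is congruent modulo level $i$ to a polynomial divided by $(1+\LL t^2)^i$.

Put $v=yt$ and $\Theta_{j,l}=w\psi_j\pi_!\psi_l\log G$. The operator $w\psi_j\pi_!\psi_l$ sends series of level at least $i$ into $y^{ijl}\QQ[[v,y]]$. It turns multiplication by $\LL t^2$ into multiplication by $v^{2jl}$. Hence
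\begin{equation}\label{eq:theta}
\Theta_{j,l}\in y^{jl}\,\QQ\Big[v,\frac1{1+v^{2jl}}\Big][[y]].
\end{equation}
By \eqref{eq:euler}, there are rational functions $L_i,g_i\in\QQ(v)$ with
\[
\log w\Pi(G)=\sum_{i\ge1}L_i(v)y^i,\qquad w\Pi(G)=\sum_{i\ge0}g_i(v)y^i,\qquad g_0=1.
\]

\emph{Infinitely many poles.} Let $n$ be an odd prime, and $\omega$ a primitive $4n$-th root of unity. We claim that $L_{n+2}$ has a pole at $\omega$. Only terms with $jl\le n+2$ contribute to $L_{n+2}$. By \eqref{eq:theta}, a term with a pole at $\omega$ has $\omega^{2jl}=-1$, so $n$ divides $jl$. As $n+2<2n$, this leaves $\frac1n(\Theta_{n,1}-\Theta_{1,n})$.

Write $w_U(y)$ and $w_{\tilde U}(y)$ for the weight polynomials of the two curves. Modulo $y^{2n}$, the congruence \eqref{eq:logG} gives
\begin{align*}
\Theta_{n,1}&\equiv y^n\Big(v^{3n}\,w_U(y^n)-\frac{v^{5n}}{1+v^{2n}}\,w_{\tilde U}(y^n)\Big),\\
\Theta_{1,n}&\equiv y^n\Big(v^{3n}\,w_U(y)-\frac{v^{5n}}{1+v^{2n}}\,w_{\tilde U}(y)\Big).
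\end{align*}
The coefficient of $y^{n+2}$ in the first line is zero. In the second line it has a pole at $\omega$, because the coefficient of $y^2$ in $w_{\tilde U}$ is the number of components of $\tilde U$. This proves the claim.

\emph{The differential equation.} Suppose that $w\Pi(G)$ is D-finite. Substitute $t=v/y$ and multiply the equation by a suitable power of $y$. We obtain an annihilating operator $\sum_{i\ge0}y^iD_i$, with $D_i\in\QQ[v]\langle\partial_v\rangle$ and $D_0\ne0$. Thus
\[
D_0g_i=-D_1g_{i-1}-\dots-D_ig_0 .
\]
Choose $n$ so large that the leading coefficient of $D_0$ does not vanish at $\omega$. Then $D_0$ sends a function with a pole at $\omega$ to a function with a pole at $\omega$. By induction, no $g_i$ has a pole there. Each $L_i$ is a polynomial in $g_1,\dots,g_i$, so this contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
If $A$ is admissible, then \eqref{eq:ZPi} and Proposition~\ref{prop:formulas} express $w(Z^{\Hilb}_X)$ as a finite product of the rational series $w(\zeta_C(\LL^it^j))^{\pm1}$. Otherwise apply Theorem~\ref{thm:bad}.
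\end{proof}

\subsection{Conclusion of the proof of the Main Theorem}\label{sec:conclusion}
Let $k$ have characteristic zero. Shrink $U$ as required above, and write $U=U_1\sqcup U_2$, where $U_1$ is the union of the components with admissible generic local ring. By \eqref{eq:scissor},
\[
Z^{\Hilb}_X=Z^{\Hilb}_{X_{U_2}}\cdot\Big(Z^{\Hilb}_{X_{U_1}}\prod_{p\notin U}Z^{\Hilb}_{p\subset X}\Big).
\]
The factor in parentheses is rational, by Proposition~\ref{prop:good} and Theorem~\ref{thm:local}(1). If (3) holds, then $U_2$ is empty, which gives (1). Clearly (1) implies (2). If (2) holds, then $w(Z^{\Hilb}_{X_{U_2}})$ is D-finite, so $U_2$ is empty by Theorem~\ref{thm:bad}. This is (3). \qed

\section{Extended example: the first neighbourhood of a line}

Let $X_r=V\big((x_1,\dots,x_r)^2\big)\subset\mathbb A^{r+1}$, in characteristic zero. The Main Theorem says that $Z^{\Hilb}_{X_r}$ is rational exactly when $r\le2$. Since $\zeta_{\mathbb A^1}(t)=(1-\LL t)^{-1}$, the calculation in Proposition~\ref{prop:good} gives
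\[
Z^{\Hilb}_{X_2}(t)=\frac{1-\LL^3t^4}{(1-\LL t)(1-\LL^2t^2)(1-\LL^3t^2)(1-\LL^3t^3)} .
\]

For $r=3$ the local factor can still be written down. By \eqref{eq:F}, $F$ is the sum of $(qt)^{\dim M}t^{e(M)}$ over the finite quotients $M$ of $O^3$. The number of quotients whose elementary divisors have exponents $(i_1+i_2+i_3,\ i_2+i_3,\ i_3)$ is $c\,q^{2i_1+2i_2}$. Here $c$ equals
\[
1,\qquad 1+q^{-1}+q^{-2},\qquad\text{or}\qquad(1+q^{-1})(1+q^{-1}+q^{-2}),
\]
according as none, one or both of $i_1,i_2$ are positive. Summing gives
\[
F=\frac{1+(q+q^2)t^2+(q^2+q^3)t^3+q^4t^5}{(1-q^3t^2)(1-q^4t^3)(1-q^3t^4)}\equiv1+qt^2+q^2t^3\qquad\text{modulo level }2,
\]
as Theorem~\ref{thm:cong} predicts. For $r=2$, formula \eqref{eq:three} gives instead
\[
F\equiv1+qt^2+q^2t^3+q^3t^5=(1+qt^2)(1+q^2t^3).
\]
The missing term $q^3t^5$ in the case $r=3$ is what produces the poles in the proof of Theorem~\ref{thm:bad}.

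\end{document}
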